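\documentclass[final,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Poly}{\mathbb{P}}
\newcommand{\shapes}{\mathcal{B}}
\newcommand{\amp}{\mathcal{O}}
\newcommand{\dom}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Optimal CFL numbers for DG on general meshes]{Optimal CFL numbers
for Runge--Kutta DG discretizations on nonuniform and unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine how large the time step of an explicit Runge--Kutta
discontinuous Galerkin method for advection can be when the mesh is not
uniform. The CFL numbers used in practice come from Fourier analysis on
uniform meshes, while the stability proofs for general meshes impose other
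restrictions on the step. We show that on Cartesian meshes with arbitrary
grading, the von Neumann condition for the smallest cell widths implies
$L^2$ stability, for every polynomial degree, Runge--Kutta method and
dimension, and including the limiting step. For simplicial meshes we obtain
a stability criterion that involves one cell at a time and needs no shape
regularity. For linear elements with Heun's method it gives the optimal CFL
number over all simplicial meshes in closed form: $1/(2+2\sqrt[3]{2})$ for
triangles, and the real root of $50\nu^3-20\nu^2+8\nu=1$ for tetrahedra.
Our tool is a Local Fourier Analysis at the matrix level, in which the
phase factor between neighboring cells is replaced by a contraction.

\smallskip
\noindent\textbf{Keywords.} Advection, Discontinuous Galerkin,
Runge--Kutta, CFL condition, Unstructured meshes, Spectral sets,
Optimization, Local Fourier Analysis
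\end{abstract}

\section{Introduction}

Advection equations describe a quantity that is carried along by a flow.
They are the basic model for wave propagation, and the problem on which
schemes for gas dynamics, shallow water flow and kinetic equations are
calibrated. A standard way of solving them is an upwind discontinuous
Galerkin (DG) discretization \cite{LR} combined with an explicit
Runge--Kutta method \cite{CS}.

The cost of such a computation is inversely proportional to the time step,
which the user has to choose. The usual choice is a CFL number, computed by
Fourier analysis on a uniform periodic mesh, times the time the flow needs
to cross the smallest cell. Two questions arise. Is this choice stable on a
nonuniform mesh? And what is the correct CFL number for triangles and
tetrahedra? Chalmers and Krivodonova \cite{CK} point out that no exact
condition is known for triangular meshes. Eigenvalues alone cannot answer
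these questions, because the upwind operator is far from normal.

Earlier work follows three lines. Fourier and eigenvalue computations give
precise numbers on uniform intervals \cite{CS,KQ1} and periodic
triangulations \cite{KDW,TD,CK}, and describe the spectrum on nonuniform
intervals \cite{KQ2}. They do not bound the powers of the time stepping
operator uniformly over meshes, and resolvent conditions in general give
bounds that grow with the number of steps or unknowns \cite{RT}. Energy
methods \cite{ZS,BEF,SS,XZSW} do give uniform bounds on general meshes, but
for a sufficiently small CFL number that comes from inverse inequalities.
Finally, stability holds if the numerical range of the scaled operator lies
in the stability region \cite{CP,Tadmor}. The numerical range is larger than
the Fourier spectrum, and for linear elements it contains a segment of the
imaginary axis, which excludes Heun's method for every time step.

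Our approach resembles the Local Fourier Analysis (LFA) of Gander and Lucero
Lorca \cite{GL}. They reduce a complete DG solver to one small matrix, find
where its spectrum is extremal, and obtain the best value of a free
parameter in closed form. We adopt this goal for the time step. To leave
uniform meshes, we keep the small matrix of each cell and replace the
Fourier phase that couples the cells by an arbitrary contraction. Bounding
a network through the gains of its parts is a classical idea in control
theory \cite{Zames}, and it resembles the element eigenvalue bound for
symmetric finite element matrices \cite{IT}. To pass from gains to norm
bounds we combine a Cauchy integral with a positive operator density, as was
done for the numerical range in \cite{DD,CP}.

Our first result is that the cell matrices control every polynomial of the
assembled operator, with a constant that does not depend on the mesh
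(Theorem~\ref{thm:main}). The second is that on Cartesian meshes the von
Neumann condition for the smallest widths is necessary and sufficient for
stability on all meshes with at least these widths
(Theorem~\ref{thm:cart}). The third is a stability criterion for arbitrary
simplicial meshes (Theorem~\ref{thm:crit}), which for linear elements and
Heun's method yields the exact CFL number in every dimension
(Theorem~\ref{thm:opt}). To our knowledge, these are the first sharp
stability limits for Runge--Kutta DG methods of positive degree on arbitrary
nonuniform or unstructured meshes.

\section{Model problem}

We consider the advection equation
\begin{equation}\label{eq:pde}
  \partial_t u+b\cdot\nabla u=0\quad\text{in a polytope }\dom\subset\mathbb{R}^d,
\end{equation}
with zero inflow data or periodic boundary conditions. The velocity $b\ne0$
is constant, except in Subsection~\ref{sec:var}. Functions are complex
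valued, $\|\cdot\|$ is the $L^2$ norm or the induced operator norm, and
$s_\pm\coloneqq\max(\pm s,0)$.

\subsection{Discretization}

We take a conforming mesh of simplices $\kappa$, with no condition on their
sizes or angles. Cartesian meshes are treated in Subsection~\ref{sec:cart}
as products of one-dimensional ones. On the space
$V_h\coloneqq\bigoplus_\kappa\Poly_p(\kappa)$ of piecewise polynomials of
degree at most $p\ge0$, the upwind method is $du/dt=Lu$, where
\begin{equation}\label{eq:dg}
  (Lu,v)_\kappa\coloneqq-\int_\kappa(b\cdot\nabla u)\,\bar v
  -\int_{\partial\kappa}(b\cdot n)_-\,(u-u^{\rm ext})\,\bar v .
\end{equation}
Here $n$ is the outer normal, and $u^{\rm ext}$ is the trace from the
neighboring cell, or zero if there is none.

We write $L$ in terms of cell matrices. Let $f_0,\dots,f_d$ be the faces of
$\kappa$, let $\bigoplus_i\Poly_p(f_i)$ be its flux space, and set
\[
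  D_\kappa u\coloneqq b\cdot\nabla u,\qquad
  B_\kappa^*u\coloneqq(b\cdot n)_-^{1/2}u|_{\partial\kappa},\qquad
  C_\kappa u\coloneqq(b\cdot n)_+^{1/2}u|_{\partial\kappa}.
\]
Green's formula reads $D_\kappa+D_\kappa^*=C_\kappa^*C_\kappa-B_\kappa B_\kappa^*$,
so that
\begin{equation}\label{eq:A}
  A_\kappa\coloneqq-D_\kappa-B_\kappa B_\kappa^*=D_\kappa^*-C_\kappa^*C_\kappa .
\end{equation}
Collecting these matrices in block diagonal operators $A,B,C$, we obtain
\begin{equation}\label{eq:L}
  L=A+BWC,\qquad\|W\|\le1,
\end{equation}
where $W$ exchanges the two copies of each interior or periodic face and
vanishes on the remaining faces.

The cell matrices depend on few parameters. Let $\lambda_i$ be the
barycentric coordinate that vanishes on $f_i$. We define the \emph{rate} and
the \emph{shape} of $\kappa$ by
\[
  r_\kappa\coloneqq\sum_{i=0}^d(b\cdot\nabla\lambda_i)_+,\qquad
  \beta_i\coloneqq\frac{b\cdot\nabla\lambda_i}{r_\kappa}.
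\]
The number $|b|/r_\kappa$ is the length of the longest chord of $\kappa$ in
the direction of the flow; for $d=1$ it is the length of the cell. The shape
lies in the compact set
\[
  \shapes\coloneqq\Big\{\beta\in\mathbb{R}^{d+1}:\
  \sum_i\beta_i=0,\ \sum_i(\beta_i)_+=1\Big\}.
\]
We identify $\kappa$ and its faces isometrically with a reference simplex
and its faces, all with normalized measure. Since
$(b\cdot n)|f_i|=-d|\kappa|r_\kappa\beta_i$ on $f_i$, this gives
\begin{equation}\label{eq:scale}
  D_\kappa=r_\kappa D_\beta,\quad A_\kappa=r_\kappa A_\beta,\quad
  B_\kappa=\sqrt{r_\kappa}\,B_\beta,\quad C_\kappa=\sqrt{r_\kappa}\,C_\beta .
\end{equation}
Here $D_\beta$ is the derivative with $D_\beta\lambda_i=\beta_i$, and the
components of $B_\beta^*u$ and $C_\beta u$ on $f_i$ are
$(d(\beta_i)_+)^{1/2}u$ and $(d(\beta_i)_-)^{1/2}u$. These matrices are real
and continuous in $\beta$, and $D_\beta^{p+1}=0$.

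\section{Solver}

An explicit Runge--Kutta method with time step $\tau$ computes
\[
  u^{n+1}=P(\tau L)u^n,\qquad P(\zeta)=1+\zeta+O(\zeta^2),
\]
where $P$ is its stability polynomial. Heun's method has
$P(\zeta)=1+\zeta+\zeta^2/2$. We call $\nu$ an \emph{admissible CFL number}
for a family of meshes if there is a constant $K$ such that
\begin{equation}\label{eq:stab}
  \tau\max_\kappa r_\kappa\le\nu
  \quad\Longrightarrow\quad
  \|P(\tau L)^n\|\le K\quad\text{for all }n\ge0
\end{equation}
on every mesh of the family. Our goal is the largest admissible $\nu$, which
we call \emph{optimal}.

\section{Local Fourier Analysis (LFA)}

As in \cite{GL}, we work with matrices throughout. We start from the uniform
mesh in order to see which property of a single cell decides stability.

\subsection{LFA tools}

On a uniform periodic mesh in one dimension, $W$ passes the outflow of each
cell to the next one. The discrete Fourier transform then reduces $L$ to the
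blocks
\begin{equation}\label{eq:block}
  r\,(A_\beta+e^{-i\theta}B_\beta C_\beta),
\end{equation}
where $r$ is the common rate, and we keep only the inflow component of
$B_\beta$ and the outflow component of $C_\beta$. An eigenvector of such a
block describes a cell whose inflow and outflow have the same modulus.

This suggests studying, in any dimension, the cell problem with inflow $g$
and source $x$,
\begin{equation}\label{eq:cell}
  (z-A_\kappa)u=B_\kappa g+x,\qquad
  y\coloneqq C_\kappa u,\qquad J\coloneqq B_\kappa^*u-g .
\end{equation}
Here $y$ is the outflow and $J$ is the jump at the inflow boundary. From
\eqref{eq:A} we obtain
\begin{gather}
  (z+D_\kappa)u=x-B_\kappa J,\label{eq:jump}\\
  \|g\|^2-\|y\|^2=2\re z\,\|u\|^2+\|J\|^2-2\re(u,x).\label{eq:energy}
\end{gather}
We define the \emph{amplification region} $\amp_\beta$ as the set of all
$z\in\mathbb{C}$ for which \eqref{eq:cell}, with shape $\beta$, rate $1$ and
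$x=0$, has a solution with $\|y\|>\|g\|$. A cell with rate $r>0$ has the
region $r\amp_\beta$. For $z\ne0$ we use the variables
\begin{equation}\label{eq:XY}
  w\coloneqq-1/z,\qquad X\coloneqq2\re w,\qquad Y\coloneqq|w|^2\ge X^2/4 .
\end{equation}

\subsection{Analysis of the cell operator}

\begin{lemma}\label{lem:cell}
For every $\beta\in\shapes$ the following statements hold.
\begin{enumerate}
\item We have $z\in\amp_\beta$ if and only if $z\neq0$ and
  $X\|(I-wD_\beta)^{-1}B_\beta\|^2>1$. In particular, $\amp_\beta$ is a
  bounded open subset of the half-plane $\re z<0$.
\item The eigenvalues of $A_\beta$ lie in $\amp_\beta$. Any other $z$ lies
  in $\amp_\beta$ if and only if the transfer matrix
  $R_\beta(z)\coloneqq C_\beta(z-A_\beta)^{-1}B_\beta$ has norm greater
  than $1$.
\item There is a constant $c$ such that $-2\re z\le c|z|^{2p+2}$ for all
  $z\notin\amp_\beta$.
\end{enumerate}
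\end{lemma}

\begin{proof}
We drop the index $\beta$. For $x=0$, \eqref{eq:energy} shows that
$0\notin\amp$. For $z\ne0$, \eqref{eq:jump} shows that the solutions are
parametrized by an arbitrary $J$ through $u=w(I-wD)^{-1}BJ$ and $g=B^*u-J$.
Then \eqref{eq:energy} becomes
\begin{equation}\label{eq:gain}
  \|y\|^2-\|g\|^2=X\|(I-wD)^{-1}BJ\|^2-\|J\|^2,
\end{equation}
which proves (1).

For (2), it suffices to show that $Au=zu$ and $Cu=0$ imply $u=0$, since an
eigenvector is a solution with $g=0$. By \eqref{eq:A} we have $D^*u=zu$, and
$D$ is nilpotent, so $u=0$ or $z=0$. If $z=0$, then \eqref{eq:energy} gives
$J=B^*u=0$, and \eqref{eq:jump} gives $Du=0$. Thus $u$ is constant along the
flow and vanishes on the inflow boundary, so $u=0$.

For (3) we only need to consider small $z$. Take an affine function $\ell$
with $D\ell=1$, and set $v\coloneqq\sum_{k=0}^p(-z\ell)^k/k!$ and
$g\coloneqq B^*v$. Then $(z-A)v=Bg+O(z^{p+1})$. By (1) and (2), $A$ is
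invertible, so the solution of $(z-A)u=Bg$ is $u=v+O(z^{p+1})$. Hence
$\|u\|\to1$ and $J=O(z^{p+1})$ as $z\to0$. If $z\notin\amp$, then
\eqref{eq:energy} gives $-2\re z\,\|u\|^2\le\|J\|^2$, and (3) follows.
\end{proof}

\subsection{Analysis of the assembled operator}

We now show that the amplification regions play the role of the Fourier
spectrum on any mesh. For a polynomial $f(z)=\sum_kf_kz^k$ with square matrix
coefficients, we write $f(L)\coloneqq\sum_kf_k\otimes L^k$. Matrix
coefficients will be needed for Cartesian products.

\begin{theorem}[Cell regions control the assembled operator]\label{thm:main}
Let $\Omega\subset\mathbb{C}$ be a bounded Jordan domain with analytic
boundary $\Gamma$, such that
\begin{equation}\label{eq:hyp}
  t\amp_\beta\subset\Omega\qquad\text{for all }\beta\in\shapes,\ 0<t\le1 .
\end{equation}
Then there is a constant $K$, depending only on $p$, $d$ and $\Omega$, with
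the following property. If $L=A+BWC$ is assembled from finitely many cells
\eqref{eq:scale} with arbitrary shapes and rates $0\le r_\kappa\le1$, and if
$\|W\|\le1$, then
\begin{equation}\label{eq:spectral}
  \|f(L)\|\le K\max_{z\in\overline\Omega}\|f(z)\|
\end{equation}
for every polynomial $f$ with matrix coefficients of any size.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $p$, $d$ and $\Omega$. By
continuity we may assume that all $r_\kappa>0$ and that $\|W\|<1$. Let $R(z)$
be the block diagonal matrix with blocks
$R_\kappa(z)\coloneqq C_\kappa(z-A_\kappa)^{-1}B_\kappa$. For
$z\notin\Omega$, Lemma~\ref{lem:cell}(2) and \eqref{eq:hyp} show that $z-A$
is invertible and $\|R(z)\|\le1$. Then $I-R(z)W$ is invertible, and so is
$z-L$. Hence
\begin{equation}\label{eq:cauchy}
  f(L)=\frac1{2\pi i}\oint_\Gamma f(z)\otimes(z-L)^{-1}\,dz .
\end{equation}
The resolvent is not uniformly bounded on $\Gamma$. We will factor it
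through an operator whose Hermitian part is bounded from below.

\emph{Step 1: slow cells.} Let $z\in\Gamma$ with $\re z<0$, and consider a
solution of \eqref{eq:cell}. Since $D_\beta^{p+1}=0$, $r_\kappa\le1$ and
$\Gamma$ is bounded, we have $\|(z+D_\kappa)^{-1}\|\le c|z|^{-p-1}$. Together
with \eqref{eq:jump}, \eqref{eq:scale} and Lemma~\ref{lem:cell}(3) for one
fixed shape, this gives
\[
  -2\re z\,\|u\|^2\le c_0\big(\|x\|^2+r_\kappa\|J\|^2\big)
\]
for some $c_0\ge1$. The inequality is trivial if $\re z\ge0$. We call a cell
\emph{slow} if $r_\kappa<1/c_0$, and \emph{fast} otherwise. By
\eqref{eq:energy}, slow cells satisfy
\begin{equation}\label{eq:slow}
  \|g\|^2-\|y\|^2\ge-2\re(u,x)-c_0\|x\|^2\qquad\text{for all }z\in\Gamma .
\end{equation}

\emph{Step 2: a neighborhood of $\Gamma$.} The eigenvalues of the matrices
$tA_\beta$, with $\beta\in\shapes$ and $1/c_0\le t\le1$, form a compact
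subset of $\Omega$. Since $\Gamma$ is analytic, there are $\varrho>1$ and an
injective analytic map $\gamma$ on the annulus
$1/\varrho\le|\zeta|\le\varrho$ with the following properties. It maps the
unit circle onto $\Gamma$, the inner part into $\Omega$ and the outer part
outside $\overline\Omega$, and its image $\mathcal N$ avoids this compact
set. For fast cells, $(z-A_\kappa)^{-1}$ is therefore analytic and uniformly
bounded on $\mathcal N$.

Let $\Gamma_+$ be the image of the circle $|\zeta|=\varrho$. We have
$0\in\overline\Omega$ by \eqref{eq:hyp}, so $(z-tA_\beta)^{-1}$ is continuous
on the compact set of all
$(z,t,\beta)\in\Gamma_+\times[0,1]\times\shapes$. The function
$z\mapsto tC_\beta(z-tA_\beta)^{-1}B_\beta$ is analytic outside
$\overline\Omega$, has norm at most $1$ there, and vanishes at infinity. By
the maximum principle its norm is less than $1$ on $\Gamma_+$. Compactness
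now gives constants $c$ and $q<1$ with
\begin{equation}\label{eq:outer}
  \|(z-A)^{-1}\|\le c,\qquad\|R(z)\|\le q\qquad\text{for }z\in\Gamma_+ .
\end{equation}

\emph{Step 3: factorization of the resolvent.} Let $a=(a_\kappa)$, where
$a_\kappa$ is in the flux space for fast cells and in $\Poly_p(\kappa)$ for
slow cells. For $z\notin\Omega$ consider the system
\[
  g=Wy,\qquad
  \begin{cases}
    y_\kappa=R_\kappa(z)g_\kappa+a_\kappa,&\kappa\text{ fast},\\
    (z-A_\kappa)u_\kappa=B_\kappa g_\kappa+a_\kappa,\quad
    y_\kappa=C_\kappa u_\kappa,&\kappa\text{ slow}.
  \end{cases}
\]
It has a unique solution, because $I-R(z)W$ is invertible. We define
$(T(z)a)_\kappa$ to be $y_\kappa$ for fast cells and $u_\kappa$ for slow
cells. Then $T$ is a rational function without poles outside $\Omega$, and by
\eqref{eq:outer} it is uniformly bounded on $\Gamma_+$.

For $z\in\Gamma$ and a fast cell we have
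$\|g_\kappa\|\ge\|y_\kappa-a_\kappa\|$, and hence
$\|g_\kappa\|^2-\|y_\kappa\|^2\ge-2\re(y_\kappa,a_\kappa)$. We add these
inequalities to \eqref{eq:slow} for the slow cells and use $\|g\|\le\|y\|$.
This yields
\begin{equation}\label{eq:pos}
  \Pi(z)\coloneqq T(z)+T(z)^*+c_0I\ge0\qquad\text{for }z\in\Gamma .
\end{equation}

Now let $u=(z-L)^{-1}x$ with $z\in\Gamma$. Then $y=Cu$ and the slow
components of $u$ solve the system above, with
$a_\kappa=C_\kappa(z-A_\kappa)^{-1}x_\kappa$ on fast cells and
$a_\kappa=x_\kappa$ on slow cells. From $T(z)a$ we recover all of $y$ by
applying $C_\kappa$ on the slow cells. On the fast cells we then have
$u_\kappa=(z-A_\kappa)^{-1}(x_\kappa+B_\kappa(Wy)_\kappa)$. Therefore
\begin{equation}\label{eq:fact}
  (z-L)^{-1}=\Lambda_0(z)+\Lambda_1(z)T(z)\Lambda_2(z),
\end{equation}
where the $\Lambda_j$ involve the resolvents of fast cells only. By Step 2
they are analytic and uniformly bounded on $\mathcal N$.

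\emph{Step 4: the contour integral.} Let $\|f\|\le1$ on $\overline\Omega$.
We insert \eqref{eq:fact} and $T=\Pi-T^*-c_0I$ into \eqref{eq:cauchy}, with
$z=\gamma(\zeta)$ and $\zeta=e^{i\theta}$. The terms with $\Lambda_0$ and
$c_0\Lambda_1\Lambda_2$ have bounded integrands.

On the unit circle, $T(\gamma(\zeta))^*$ equals $T(\gamma(1/\bar\zeta))^*$,
which is analytic in $\zeta$ for $1/\varrho\le|\zeta|\le1$. In the term with
$T^*$ we can thus move the contour to $|\zeta|=1/\varrho$. There
$\gamma(\zeta)\in\Omega$ and $\gamma(1/\bar\zeta)\in\Gamma_+$, so this term
is bounded as well.

It remains to treat the term with $\Pi$. The mean of $T\circ\gamma$ over the
unit circle equals its mean over $|\zeta|=\varrho$, so
$M\coloneqq\int_0^{2\pi}\Pi\,d\theta$ is uniformly bounded. By \eqref{eq:pos}
and the Cauchy--Schwarz inequality, every continuous matrix function
$\varphi$ satisfies
\begin{equation}\label{eq:cs}
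  \Big\|\int_0^{2\pi}\varphi(\theta)\otimes\Pi(\gamma(e^{i\theta}))\,d\theta\Big\|
  \le\|M\|\max_\theta\|\varphi(\theta)\| .
\end{equation}
For $j=1,2$ we expand
$\Lambda_j(\gamma(\zeta))=\sum_{k\in\mathbb{Z}}\Lambda_{j,k}\zeta^k$, where
$\|\Lambda_{j,k}\|\le c\varrho^{-|k|}$ by Cauchy's estimates. We apply
\eqref{eq:cs} to $\varphi=f(\gamma(\zeta))\gamma'(\zeta)\zeta^{k+l+1}$ and
sum over $k$ and $l$. The term with $\Pi$ is then at most
$c\|M\|\sum_{k,l}\varrho^{-|k|-|l|}$, which proves \eqref{eq:spectral}.
\end{proof}

The theorem requires no gap between $\Gamma$ and the amplification regions.
This is what allows us to reach the limiting time step in the next section.

\section{Study of optimal CFL numbers}

We first recall the values that Fourier analysis gives on uniform meshes.

\subsection{Results for uniform meshes}

In one dimension, Cockburn and Shu \cite{CS} list the CFL numbers $1/3$,
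$0.209$ and $0.145$ for $p=1,2,3$ with the classical Runge--Kutta methods of
order $p+1$. The transfer function of an interval is the subdiagonal Pad\'e
approximant of $e^{-z}$, see \cite{LR,HA,KQ1}. For triangles, Chalmers and
Krivodonova \cite{CK} identified the width in the direction of the flow as
the relevant cell size. From uniform meshes they proposed a rule which, for
$p=1$ and Heun's method, corresponds to $\nu=3/13$ in \eqref{eq:stab}.

We will see that the one-dimensional numbers hold on all meshes, whereas on
general triangulations the limit is slightly smaller than $3/13$.

\subsection{Cartesian meshes}\label{sec:cart}

For $d=1$ the two shapes are mirror images of each other and have the same
amplification region, which we call $\Sigma_p$. To use it as $\Omega$ in
Theorem~\ref{thm:main}, we must show that it is star-shaped and has an
analytic boundary. We need two lemmas. In both, $X$ and $Y$ are as in
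\eqref{eq:XY} unless stated otherwise, and $\vartheta$ denotes the radial
derivative $\vartheta E(w)\coloneqq\frac{d}{ds}E(sw)|_{s=1}$.

\begin{lemma}\label{lem:jordan}
Let $E=XN-1$, where $N\ge0$ is a polynomial in $w$ and $\bar w$. Suppose
that $\widetilde N(z)\coloneqq|z|^{2p}N(-1/z)$ is a polynomial in $z$ and
$\bar z$ with $\widetilde N(0)>0$, and that $\vartheta E>0$ for $X>0$. Then
$\Sigma\coloneqq\{z\ne0:E(-1/z)>0\}$ is a bounded Jordan domain with analytic
boundary $\{0\}\cup\{E=0\}$, and $t\Sigma\subset\Sigma$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Along each ray in the half-plane $X>0$, the function $E$ increases strictly
from $-1$ to $+\infty$, and for $X\le0$ it is negative. This gives
$t\Sigma\subset\Sigma$. The set $\Sigma$ is where the real polynomial
$-2\re z\,\widetilde N(z)-|z|^{2p+2}$ is positive. The zero set of this
polynomial is compact, since $E\to-1$ as $w\to0$. It consists of the origin
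and of one point on each open ray in $\re z<0$. The gradient does not vanish
on it: at the origin because $\widetilde N(0)>0$, and elsewhere because
$\vartheta E>0$. The zero set is therefore a compact connected analytic
curve without singular points, and $\Sigma$ is its interior.
\end{proof}

The second lemma is a positivity property of generalized Bessel polynomials,
for which product formulas of this type are classical \cite{AlSalam}. We
write $(a)_k\coloneqq a(a+1)\cdots(a+k-1)$.

\begin{lemma}\label{lem:product}
Let $H(w)\coloneqq\sum_{k=0}^p\binom pk(p+2)_kw^k$. Then
$|H(w)|^2=\sum_{j,k}c_{jk}X^jY^k$ with all $c_{jk}\ge0$, and $c_{10}>0$ if
$p\ge1$.
\end{lemma}

\begin{proof}
Comparing coefficients shows that $w^2H''+(3w+1)H'=p(p+2)H$. We write the
symmetric polynomial $H(w_1)H(w_2)$ as $Z(X,Y)=\sum c_{jk}X^jY^k$, with
$X=w_1+w_2$ and $Y=w_1w_2$. The differential equation in $w_1$ becomes
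\[
  w_1^2Z_{XX}+w_1(2YZ_{XY}+3Z_X)+w_2Z_Y+Y^2Z_{YY}+3YZ_Y+Z_X=p(p+2)Z .
\]
We subtract the same equation with $w_1$ and $w_2$ exchanged, and divide by
$w_1-w_2$. This gives $Z_Y=XZ_{XX}+2YZ_{XY}+3Z_X$, that is,
\[
  (k+1)\,c_{j,k+1}=(j+1)(j+2k+3)\,c_{j+1,k}.
\]
Since $Z(X,0)=H(X)$, the $c_{j0}$ are the coefficients of $H$, and induction
on $k$ shows that all $c_{jk}\ge0$. Finally we set $w_1=w$ and $w_2=\bar w$.
\end{proof}

\begin{theorem}[Shape of the Fourier spectrum]\label{thm:star}
For every $p\ge0$, the region $\Sigma_p$ is a bounded Jordan domain with
analytic boundary, and $t\Sigma_p\subset\Sigma_p$ for $0<t\le1$. Its boundary
is the set of all eigenvalues of the Fourier blocks \eqref{eq:block} with
$r=1$ and $\theta\in[0,2\pi]$.
\end{theorem}

\begin{proof}
We take the cell $[0,1]$ with inflow at $0$, and set $m\coloneqq p+1$. For
the jump $J=1$, the function $k\coloneqq B_\beta J$ is the reproducing kernel
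of $\Poly_p$ at $0$. It is a Jacobi polynomial \cite[Chapter IV]{Szego},
\[
  k(x)=m^2\,{}_2F_1(-p,p+2;2;x)=(-1)^pm\,{}_2F_1(-p,p+2;1;1-x).
\]
The corresponding solution of the cell problem is $u=\sum_jw^{j+1}k^{(j)}$.
The two expansions of $k$ give $g=u(0)-1=-F(-w)$ and $y=u(1)=(-1)^pG(w)$,
where
\[
  F(w)\coloneqq\sum_{j=0}^m\binom mj(m)_jw^j,\qquad G(w)\coloneqq m\,wH(w).
\]
By \eqref{eq:gain}, $\Sigma_p$ is the set where
\[
  E(w)\coloneqq|G(w)|^2-|F(-w)|^2=X\Big\|\sum_{j=0}^pw^jk^{(j)}\Big\|^2-1
\]
is positive. Since $k$ has degree exactly $p$, this function has the form
required in Lemma~\ref{lem:jordan}, and it remains to show that
$\vartheta E>0$ for $X>0$. For $p=0$ we have $E=X-1$, so let $p\ge1$.

Comparing coefficients gives $wF'=mG$ and $wG'=mF-G/w$. Hence
\[
  \vartheta\big(|F|^2-|G|^2\big)=2\re(1/w)\,|G|^2=\frac XY|G|^2 .
\]
We use this identity at $-w$, and Lemma~\ref{lem:product} at $w$ and $-w$.
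This yields
\begin{align*}
  \vartheta E&=\vartheta\big(|G(w)|^2-|G(-w)|^2\big)+\frac XY|G(-w)|^2\\
  &=2m^2\sum_{j\text{ odd}}\sum_l(j+2l+2)\,c_{jl}X^jY^{l+1}+\frac XY|G(-w)|^2,
\end{align*}
which is positive for $X>0$.

Finally, $z\ne0$ is an eigenvalue of a Fourier block exactly when the
solution above has $|g|=|y|$, that is, when $E=0$. The eigenvalue $z=0$
belongs to the constants, with $\theta=0$.
\end{proof}

We now let $\dom$ be a box, with a mesh that is a product of $d$ arbitrary
one-dimensional meshes. We use \eqref{eq:dg} with the space $\mathbb{Q}_p$ of
polynomials of degree at most $p$ in each variable. By
Theorem~\ref{thm:star}, the von Neumann condition for the uniform mesh with
widths $h_1,\dots,h_d$ reads
\begin{equation}\label{eq:vn}
  |P(\nu_1z_1+\dots+\nu_dz_d)|\le1\quad\text{for all }z_i\in\partial\Sigma_p,
  \qquad\nu_i\coloneqq\frac{\tau|b_i|}{h_i}.
\end{equation}

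\begin{theorem}[Optimal CFL condition on Cartesian meshes]\label{thm:cart}
For every $p\ge0$ there is a constant $K_p$ such that the following holds for
every polynomial $P$ and every dimension $d$. If \eqref{eq:vn} is satisfied,
then
\[
  \|P(\tau L)^n\|\le K_p^{\,d}\qquad\text{for all }n\ge0
\]
on every Cartesian mesh whose cells have width at least $h_i$ in direction
$i$, with inflow or periodic boundary conditions. If \eqref{eq:vn} is
violated, then $P(\tau L)$ has an eigenvalue of modulus greater than $1$ on a
uniform periodic mesh with widths $h_i$.
\end{theorem}

\begin{proof}
We have $\tau L=\sum_i\nu_iL_i$, where $L_i$ acts on the $i$-th factor of the
tensor product space as a one-dimensional operator \eqref{eq:L} with rates at
most $1$. By Theorem~\ref{thm:star}, we can apply Theorem~\ref{thm:main} to
each $L_i$ with $\Omega=\Sigma_p$. Let $K_p$ be the resulting constant, and
set $f(z_1,\dots,z_d)\coloneqq P(\sum_i\nu_iz_i)^n$. Then
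$f(L_1,\dots,L_{d-1},z_d)$ is a polynomial in $z_d$ with matrix coefficients,
and therefore
\[
  \|f(L_1,\dots,L_d)\|\le K_p\max_{z_d\in\overline\Sigma_p}
  \|f(L_1,\dots,L_{d-1},z_d)\|
  \le\dots\le K_p^{\,d}\max_{z_i\in\overline\Sigma_p}|f(z_1,\dots,z_d)| .
\]
By the maximum principle in each variable and \eqref{eq:vn}, the last maximum
is at most $1$.

Conversely, suppose that \eqref{eq:vn} fails for eigenvalues $z_i$ of blocks
with phases $\theta_i$. By continuity of eigenvalues, it also fails for
nearby phases that are rational multiples of $2\pi$. These phases occur on a
uniform periodic mesh with a suitable number of cells.
\end{proof}

In one dimension, the Fourier limits of \cite{CS} are therefore the optimal
CFL numbers for the family of all meshes, however abruptly the cell sizes
change. The constant $K_p$ depends neither on the Runge--Kutta method nor on
the distance to the limit. The same bound holds if the step or the method
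changes in time, provided that each step satisfies \eqref{eq:vn}, since we
can take for $f$ the product of the stability polynomials.

\subsection{Simplicial meshes}

For general simplices and degrees we take the stability region
$S\coloneqq\{\zeta:|P(\zeta)|<1\}$ as the domain in
Theorem~\ref{thm:main}, after scaling. We assume that $|P|<1$ at the zeros of
$P'$. Then $S$ is connected by the Riemann--Hurwitz formula, and it is a
Jordan domain with analytic boundary. The classical methods of order
$s=2,3,4$ satisfy this assumption, since $P=\zeta^s/s!$ at the zeros of $P'$,
and these zeros have modulus $1$, $\sqrt2$ and less than $2$, respectively.

\begin{theorem}[CFL criterion on simplicial meshes]\label{thm:crit}
Let $|P|<1$ at the zeros of $P'$, and let
$|P(i\eta)|^2\le1+O(\eta^{2p+2})$ for real $\eta\to0$. Then
\[
  \nu_{\rm cell}\coloneqq\sup\{\nu:\ t\amp_\beta\subset S
  \text{ for all }\beta\in\shapes,\ 0<t\le\nu\}
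\]
is positive, and it is an admissible CFL number for the family of all
conforming simplicial meshes in dimension $d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cell}(1) and compactness of $\shapes$, there are
$c_1,c_2>0$ such that all $z\in\amp_\beta$ satisfy $|z|\le c_1$ and
$-2\re z\ge c_2|z|^{2p+2}$. The derivative of $|P|^2$ with respect to
$\re\zeta$ is at least $1$ near the origin. For $\zeta=tz$ and small $t$ we
thus have
\[
  |P(\zeta)|^2\le|P(i\im\zeta)|^2+\re\zeta
  \le1+\big(c-\tfrac12c_2t^{-2p-1}\big)|\zeta|^{2p+2}<1,
\]
so $\nu_{\rm cell}>0$. The open set $\nu_{\rm cell}\amp_\beta$ lies in
$\overline S$, and hence in $S$. We can now apply Theorem~\ref{thm:main} to
$\tau L/\nu_{\rm cell}$, with $\Omega=S/\nu_{\rm cell}$ and
$f(z)=P(\nu_{\rm cell}z)^n$.
\end{proof}

The theorem applies to the classical methods of orders three and four for
every $p$. By Lemma~\ref{lem:cell}(1), the number $\nu_{\rm cell}$ is
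determined by the norm of one small matrix on the reference simplex.

For linear elements we can find the regions explicitly. We set
$d_1\coloneqq d+1$, $d_2\coloneqq d+2$ and
\begin{equation}\label{eq:Ed}
  E_d\coloneqq d_1X\big(2-d_2X+2d_2^2Y\big)-1,\qquad
  \Sigma^{(d)}\coloneqq\{z\ne0:E_d>0\}.
\end{equation}
Let $\nu_d$ be the real root of
\begin{equation}\label{eq:nud}
  e(\nu)\coloneqq d_1\big(2\nu-d_2\nu^2+\tfrac12d_2^2\nu^3\big)=1 .
\end{equation}
It is unique, since $e$ is strictly increasing. With $s\coloneqq2d_2/(3d_1)$
we have $e(2/(3d_1))=1+(s-1)^2/3$. Therefore
\begin{equation}\label{eq:nubound}
  \nu_1=\frac13,\qquad\nu_d<\frac2{3d_1}<\frac1{d_2}\quad\text{for }d\ge2 .
\end{equation}
Since $Y\ge X^2/4$, we also have
\begin{equation}\label{eq:Xbound}
  X>0\ \text{ and }\ E_d\le0\quad\Longrightarrow\quad X\le\nu_d .
\end{equation}

\begin{lemma}\label{lem:p1}
Let $p=1$. Then $\Omega=\Sigma^{(d)}$ satisfies the assumptions of
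Theorem~\ref{thm:main}. For the shape $\beta^*\coloneqq(1,-1,0,\dots,0)$ and
$z_*\coloneqq-2/\nu_d$, we have $\|R_{\beta^*}(z_*)\|=1$.
\end{lemma}

\begin{proof}
For $X>0$ we have
$\vartheta E_d=d_1X(2-2d_2X+6d_2^2Y)\ge d_1X(2-2d_2X+\frac32d_2^2X^2)>0$.
By Lemma~\ref{lem:jordan}, $\Sigma^{(d)}$ is a star-shaped Jordan domain with
analytic boundary. It remains to show that it contains every $\amp_\beta$.

We first reduce to the shape $\beta^*$. For $p=1$ we have
$(I-wD_\beta)^{-1}=I+wD_\beta$. If we fix the positive part of $\beta$, then
$B_\beta$ is fixed and $D_\beta$ is affine in the negative part, which ranges
over a simplex. The norm $\|(I+wD_\beta)B_\beta\|$ is convex in the negative
part, so it is largest at a vertex. By Lemma~\ref{lem:cell}(1), each
$z\in\amp_\beta$ therefore lies in the region of a shape with a single outflow
face. Reversing the flow gives $A_{-\beta}=A_\beta^*$, $B_{-\beta}=C_\beta^*$
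and $C_{-\beta}=B_\beta^*$. Hence $R_{-\beta}(z)$ is the transpose of
$R_\beta(z)$, and $\amp_{-\beta}=\amp_\beta$ by Lemma~\ref{lem:cell}(2). We
can thus pass to a shape with a single inflow face and use convexity again.
This leaves one inflow and one outflow face, so
$\amp_\beta\subset\amp_{\beta^*}$.

For $d=1$, the proof of Theorem~\ref{thm:star} gives
$|y|^2-|g|^2=|2w+6w^2|^2-|1-4w+6w^2|^2=E_1$, so that
$\amp_{\beta^*}=\Sigma^{(1)}$. For $d\ge2$ we show in Appendix~\ref{app} that
the form $\|J\|^2-X\|(I+wD_{\beta^*})B_{\beta^*}J\|^2$ on the inflow face is
the direct sum of two parts. The first is $(1-d_2X)\|J\|^2$, on a subspace of
dimension $d-2$. The second is a positive multiple of the form of a Hermitian
$2\times2$ matrix $\mathcal M$ with
\begin{equation}\label{eq:det}
  \mathcal M_{11}=2-3d_1X,\qquad
  \det\mathcal M=-(d-1)\,d_1\,(1-d_2X)\,E_d .
\end{equation}
Let $X>0$ and $E_d\le0$. By \eqref{eq:Xbound} and \eqref{eq:nubound}, both
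$1-d_2X$ and $\mathcal M_{11}$ are positive, and $\det\mathcal M\ge0$. The
form is then nonnegative, so $z\notin\amp_{\beta^*}$. This proves
$\amp_{\beta^*}\subset\Sigma^{(d)}$.

At $z_*$ we have $X=\nu_d$, $Y=X^2/4$ and $E_d=0$. Thus
$z_*\notin\amp_{\beta^*}$, so $z_*$ is not an eigenvalue of $A_{\beta^*}$ and
$\|R_{\beta^*}(z_*)\|\le1$. The form vanishes for some $J\ne0$, and by
\eqref{eq:gain} this gives a solution $u\ne0$ with $\|y\|=\|g\|$. Here
$g\ne0$, because $z_*$ is not an eigenvalue. The norm is therefore equal
to $1$.
\end{proof}

\begin{theorem}[Optimal CFL number for linear elements]\label{thm:opt}
For $p=1$ and Heun's method, the optimal CFL number for the family of all
conforming simplicial meshes in dimension $d$ is the root $\nu_d$ of
\eqref{eq:nud}, and this number is itself admissible. In particular,
\[
  \nu_1=\frac13,\qquad
  \nu_2=\frac1{2+2\sqrt[3]{2}}=0.2212\dots,\qquad
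  \nu_3=0.1649\dots .
\]
\end{theorem}

\begin{proof}
We first show that $\nu\coloneqq\nu_d$ is admissible. In the variables
\eqref{eq:XY}, a direct computation gives
\[
  |P(\nu z)|^2-1=-\frac{\nu}{4Y^2}\big(4XY-2\nu X^2+2\nu^2X-\nu^3\big).
\]
On $\partial\Sigma^{(d)}\setminus\{0\}$ we have $E_d=0$, and $0<X\le\nu$ by
\eqref{eq:Xbound}. Eliminating $XY$ with \eqref{eq:Ed}, we find that the
bracket equals
\[
  \phi(X)\coloneqq\frac2{d_1d_2^2}-\frac{4X}{d_2^2}+\frac{2X^2}{d_2}
  -2\nu X^2+2\nu^2X-\nu^3 .
\]
By \eqref{eq:nud} and \eqref{eq:nubound},
\[
  \phi(\nu)=0,\qquad
  \phi'(\nu)=-2\Big(\nu-\frac1{d_2}\Big)^2-\frac2{d_2^2}<0,\qquad
  \phi''=4\Big(\frac1{d_2}-\nu\Big)\ge0 .
\]
Hence $\phi\ge0$ on $[0,\nu]$. We conclude that $|P(\nu z)|\le1$ on
$\partial\Sigma^{(d)}$, and by the maximum principle on the closure of
$\Sigma^{(d)}$. If $\tau\max r_\kappa\le\nu$, then Lemma~\ref{lem:p1} and
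Theorem~\ref{thm:main}, applied to $\tau L/\nu$ with $f(z)=P(\nu z)^n$, give
\eqref{eq:stab}.

Now let $\nu>\nu_d$. We take $b=e_1$, where $e_1,\dots,e_d$ are the unit
vectors, and divide the unit simplex into the fan of $N$ cells
\[
  \kappa_j\coloneqq\operatorname{conv}
  \Big\{\frac jNe_1,\ \frac{j-1}Ne_1,\ e_2,\dots,e_d\Big\},\qquad j=1,\dots,N .
\]
All cells have shape $\beta^*$ and rate $N$, and the outflow face of
$\kappa_j$ is the inflow face of $\kappa_{j+1}$. We identify the two faces of
the reference cell by the reflection that exchanges $\lambda_0$ and
$\lambda_1$, and drop the index $\beta^*$. For $\tau=\nu/N$ we then have
\[
  (\tau Lu)_j=\nu\,(Au_j+BCu_{j-1})\qquad\text{for }j\ge2 .
\]
The reflection transforms $A$ into $A^{\mathsf T}$ and $B$ into
$C^{\mathsf T}$, so $R(z_*)$ is real and symmetric. By Lemma~\ref{lem:p1}
there is $g\ne0$ with $R(z_*)g=\sigma g$ and $\sigma=\pm1$. The vector
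$u_j\coloneqq\sigma^j(z_*-A)^{-1}Bg$ then satisfies
$(\tau Lu)_j=\nu z_*u_j$ for $j\ge2$. Since $P^n$ has degree $2n$, we obtain
$(P(\tau L)^nu)_j=P(\nu z_*)^nu_j$ for $j>2n$. For $N=4n$ this gives
\[
  \|P(\tau L)^n\|\ge\frac1{\sqrt2}\,P(\nu z_*)^n .
\]
We have $\nu z_*<-2$, so $P(\nu z_*)>1$, and $\nu$ is not admissible.

For $d=2$, equation \eqref{eq:nud} can be written as $(1/\nu-2)^3=16$, which
gives the stated value.
\end{proof}

The worst cell has an edge parallel to the flow, and the critical mode
belongs to the leftmost point of its region. Above $\nu_d$, the growth on the
fan is exponential in the number of cells and takes place within the fixed
time $\nu/4$. Since $3/13=0.2307\dots$, the rule obtained from uniform
triangulations exceeds the limit for general triangulations by about four
percent. The fans contain small angles, so a slightly larger number may be
admissible for meshes with a given minimal angle.

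\subsection{Variable velocities}\label{sec:var}

Because Theorem~\ref{thm:main} allows any contraction $W$, it also justifies
freezing the velocity in each cell. Let $b$ be Lipschitz continuous with
constant $\Lambda$, let $L$ be given by \eqref{eq:dg}, and compute $r_\kappa$
from the value $b_\kappa$ of $b$ at the barycenter of $\kappa$, with
$r_\kappa=0$ if $b_\kappa=0$.

\begin{theorem}[Frozen coefficients]\label{thm:var}
Let $\nu$ be the CFL number from Theorem~\ref{thm:crit} or
Theorem~\ref{thm:opt}, or for $d=1$ any number satisfying \eqref{eq:vn}.
Consider a shape regular simplicial mesh in which neighboring cells have
comparable diameters. If $\tau\max_\kappa r_\kappa\le\nu$ and
$\tau\Lambda\le1$, then
\[
  \|P(\tau L)^n\|\le Ke^{c\Lambda n\tau}\qquad\text{for all }n\ge0,
\]
where $K$ is the constant for constant velocity, and $c$ depends only on $p$,
$d$, $P$, $\nu$ and the regularity of the mesh.
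\end{theorem}

\begin{proof}
Let $L_0\coloneqq A+BWC$, with the cell matrices computed from the
$b_\kappa$. The proofs above apply to $L_0$ and give
$\|P(\tau L_0)^n\|\le K$. In $L_0$, the coefficient that couples $\kappa$ to
a neighbor $\kappa'$ is the geometric mean of $(b_\kappa\cdot n)_-$ and
$(b_{\kappa'}\cdot n)_-$. It therefore differs from $(b\cdot n)_-$ by at most
$c\Lambda\operatorname{diam}\kappa$, and the same is true of the other
coefficients in \eqref{eq:dg}. The inverse and trace inequalities for
polynomials give $\|L-L_0\|\le c\Lambda$. Since $\|\tau L_0\|\le c$, it
follows that $\delta\coloneqq\|P(\tau L)-P(\tau L_0)\|\le c\tau\Lambda$.
Expanding the $n$-th power as in Strang's perturbation argument
\cite{Strang}, we obtain $\|P(\tau L)^n\|\le K(1+K\delta)^n$.
\end{proof}

\section{Conclusion}

We reduced the stability of Runge--Kutta DG methods for advection on general
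meshes to the gain of a single cell. On Cartesian meshes this shows that the
von Neumann condition for the smallest widths is exactly the right one, for
all degrees and all Runge--Kutta methods. On simplicial meshes it gives a
criterion that needs no shape regularity, and for linear elements with Heun's
method the optimal CFL number in closed form. For other degrees and methods
on simplices in dimension $d\ge2$, we have proved that $\nu_{\rm cell}$ is
admissible, but not that it is optimal. We also have not computed the
constants $K$, and our analysis does not cover nonlinear problems or
hyperbolic systems in several dimensions.

\appendix

\section{Cell matrix for linear elements on a simplex with an edge parallel
to the flow}\label{app}

We derive \eqref{eq:det} for $p=1$, $d\ge2$ and the shape $\beta^*$, whose
index we drop. We use the coordinates $t\coloneqq\lambda_0+\lambda_1$,
$\lambda_2,\dots,\lambda_d$ and $x\coloneqq\lambda_0\in[0,t]$, so that
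$D=\partial_x$ and the inflow face is $x=0$. Let $\langle\cdot\rangle$ denote
the mean over this face, on which $t,\lambda_2,\dots,\lambda_d$ are the
barycentric coordinates. Up to a common factor $d$, which does not affect the
sign of the form, the cell integral of $v$ is $\langle\int_0^tv\,dx\rangle$
and the flux integral is $\langle v\rangle$. The moments
$\mu_k\coloneqq\langle t^k\rangle$ are
\[
  \mu_1=\frac1d,\qquad\mu_2=\frac2{d\,d_1},\qquad\mu_3=\frac6{d\,d_1d_2}.
\]
Every $u\in\Poly_1$ has the form $u=a+c\,(x-t/2)$, with $a$ affine on the
face and $c$ constant. We have $Du=c$, the inflow trace is $a-ct/2$, and
\[
  \|u\|^2=\langle t|a|^2\rangle+\frac{\mu_3}{12}|c|^2 .
\]
The function $u=BJ$ is defined by $(u,v)=\langle J\,\bar v|_{x=0}\rangle$ for
all $v\in\Poly_1$. This means that
\[
  \langle t\,a\,a'\rangle=\langle Ja'\rangle\quad\text{for all affine }a',
  \qquad c=-\frac6{\mu_3}\langle tJ\rangle=-d\,d_1d_2\langle tJ\rangle .
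\]

The affine functions on the face are the sum of $\operatorname{span}\{1,t\}$
and the space of all $\sum_{i\ge2}\alpha_i\lambda_i$ with
$\sum_i\alpha_i=0$. By symmetry in $\lambda_2,\dots,\lambda_d$, these two
spaces are orthogonal for both weights $1$ and $t$. For $J$ and $a'$ in the
second space, which has dimension $d-2$, we have
$\langle tJa'\rangle=\langle Ja'\rangle/d_2$. Hence $a=d_2J$ and $c=0$, and
the form equals $(1-d_2X)\|J\|^2$ there. There are no cross terms with the
first space.

For $J\in\operatorname{span}\{1,t\}$ we use the moments
$m\coloneqq(m_0,m_1)^{\mathsf T}\coloneqq
(\langle J\rangle,\langle tJ\rangle)^{\mathsf T}$ as coordinates. Then
$\|J\|^2=m^*G_0^{-1}m$ and $\langle t|a|^2\rangle=m^*G_1^{-1}m$, where
\begin{align*}
  G_0^{-1}&=\begin{pmatrix}1&\mu_1\\ \mu_1&\mu_2\end{pmatrix}^{-1}
  =\frac d{d-1}\begin{pmatrix}2&-d_1\\-d_1&d\,d_1\end{pmatrix},\\
  G_1^{-1}&=\begin{pmatrix}\mu_1&\mu_2\\ \mu_2&\mu_3\end{pmatrix}^{-1}
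  =\frac d{d-1}\begin{pmatrix}3d_1&-d_1d_2\\-d_1d_2&d_1^2d_2/2\end{pmatrix}.
\end{align*}
Since $(BJ,1)=m_0$ and $\|1\|^2=\mu_1$, we have
\[
  \|(I+wD)BJ\|^2=m^*G_1^{-1}m+\frac{\mu_3}{12}|c|^2
  +2\re(\overline{wc}\,m_0)+Y\mu_1|c|^2 .
\]
With $s\coloneqq1-d_2X$, the form is therefore
$\frac d{d-1}\,m^*\mathcal Mm$, where
\[
  \mathcal M=\begin{pmatrix}
    2-3d_1X&-d_1s+(d-1)d_1d_2Xw\\[1mm]
    -d_1s+(d-1)d_1d_2X\bar w&d\,d_1s-(d-1)d_1^2d_2^2XY
  \end{pmatrix}.
\]
Using $w+\bar w=X$ and $w\bar w=Y$, we obtain
\begin{align*}
  \det\mathcal M
  &=d_1s\big[d(2-3d_1X)-d_1s+(d-1)d_1d_2X^2\big]\\
  &\qquad-(d-1)d_1^2d_2^2XY\big[2-3d_1X+(d-1)X\big].
\end{align*}
The first bracket equals $(d-1)(1-2d_1X+d_1d_2X^2)$ and the second equals
$2s$. Hence $\det\mathcal M=-(d-1)\,d_1\,s\,E_d$, which is \eqref{eq:det}.

\end{document}
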